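# The critical power for dispersive decay in the generalized Benjamin–Bona–Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which integer powers small integrable data for the generalized BBM equation decay like linear waves. The answer is: exactly when the nonlinearity has degree at least four. For the cubic equation, of either sign, generic small data in $L^1\cap H^m$ do not decay at any polynomial rate. Uniform polynomial decay fails even in a norm that differs only by a logarithm from the weighted norm used for the quartic equation. For the nonlinearity $|u|^pu$ the critical exponent is $p=3$. We also prove that polynomial decay fails for generic small $\ell^1$ data in the cubic discrete Schrödinger equation.

## 1. Introduction

Consider real solutions of
$$u_t-u_{xxt}+\partial_x\big(u+\sigma N(u)\big)=0,\qquad u(0)=u_0,\qquad \sigma=\pm1, \tag{1.1}$$
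where $N(u)=u^{p+1}$ with $p\in\mathbb N$, or $N(u)=|u|^pu$ with real $p\ge2$. With $D=-i\partial_x$ and $\omega(\xi)=\xi/(1+\xi^2)$, this reads
$$u_t+i\omega(D)\big(u+\sigma N(u)\big)=0 .$$
The operator $i\omega(D)$ is convolution with $-\frac12\operatorname{sgn}(x)e^{-|x|}$. Thus (1.1) is an ODE in $H^1$. It conserves the $H^1$ norm, so it defines a continuous global flow on $H^1$. The linear flow $S(t)=e^{-it\omega(D)}$ decays like $t^{-1/3}$, because
$$\omega''(\xi)=2\xi(\xi^2-3)(1+\xi^2)^{-3}$$
has simple zeros at $0,\pm\sqrt3$. The basic question [12, Question 1.1] is whether small solutions of (1.1) decay in the same way.

### Previous results

Decay and scattering for $p>4$ are due to Albert [1] and Dziubański–Karch [6]. Morgan [12] proved them for $N=u^4$, and Chen–Zhang [3] for $N=u^5$. Both papers use space-time resonances and assume that $\|u_0\|_{H^{100}}+\|xu_0\|_{L^2}$ is small. Kwak–Muñoz [10] proved decay of the energy outside the cone of linear group velocities. To my knowledge, pointwise decay for the cubic equation had been neither proved nor disproved.

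The analogy with the generalized KdV equation suggests a positive answer. There, linear decay holds for $p>2.87$ with unweighted $L^1$-type data [4]. With weighted data it holds for all $p>2$ and for the cubic equation [8]. For the cubic Schrödinger equation a weight $\langle x\rangle^s$ with $s>1/2$ suffices [9].

### New results

Write $\|\cdot\|_q$ for the $L^q(\mathbb R)$ norm. A property is *generic* in a Banach space if it holds on a dense $G_\delta$ set. In particular, it then holds for some arbitrarily small data. All results hold for both signs $\sigma$.

**Theorem 1 (the cubic equation).** *Let $N=u^3$ and let $m\ge2$ be an integer. There is $C$ such that for every $0<\varepsilon\le 1/C$ and $T\ge C$ there is $u_0\in C_c^\infty(\mathbb R)$ with*
$$\|u_0\|_{W^{m,1}}\le C\varepsilon,\qquad \|u_0\|_{H^m}\le C\varepsilon^2,\qquad \|xu_0\|_2\le C\sqrt{\log T},$$
*whose solution satisfies*
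$$\|u(t)\|_\infty\ge \frac{\varepsilon^3}{C\log T}\qquad\text{for all } 0\le t\le T .$$
*Moreover:*

*(a) For any $\beta>1/2$ and $\kappa>0$, the quantity $\sup_{t\ge0}t^\kappa\|u(t)\|_\infty$ is unbounded on every ball about $0$ for the norm*
$$\|u_0\|_{H^m}+\big\|\langle x\rangle\log^{-\beta}(2+|x|)\,u_0\big\|_2 .$$

*(b) For generic $u_0$ in $W^{m,1}$, and for generic $u_0$ in $L^1\cap H^m$,*
$$\limsup_{t\to\infty}\,(\log t)^\kappa\|u(t)\|_\infty=\infty\qquad\text{for every }\kappa>1 .$$

**Theorem 2 (between cubic and quartic).** *Let $N=|u|^pu$ with $2<p<3$. For generic $u_0\in W^{2,1}$ we have $\limsup_{t\to\infty}t^\kappa\|u(t)\|_\infty=\infty$ for every $\kappa>1/(p+1)$, and in particular for $\kappa=1/3$.*

**Theorem 3 (decay without weights).** *Let $N=u^4$, or let $p>3$. Let $X=W^{2,1}$ or $X=L^1\cap H^4$. If $\varepsilon=\|u_0\|_X$ is small enough, then there is $u_+\in H^1$ such that for $t\ge0$*
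$$\|u(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-1/3},\qquad \|u(t)-S(t)u_+\|_{H^1}\lesssim\varepsilon^4\langle t\rangle^{-1/6}.$$

Theorem 3 gives the decay proved in [3, 12], together with scattering in the energy space, with no weight and with four derivatives instead of one hundred.

For $N=u^2$, the solitary waves $\frac32\sigma(c-1)\operatorname{sech}^2\big(\frac12\sqrt{1-1/c}\,(x-ct)\big)$ tend to $0$ in $X$ as $c\downarrow1$. So we have a complete answer for integer powers.

**Corollary 4.** *Let $N=u^{p+1}$ with $p\in\mathbb N$, and let $X$ be as in Theorem 3. All sufficiently small data in $X$ give solutions that are $O(t^{-1/3})$ in $L^\infty$ if and only if $p\ge3$. For $p=1,2$ there are arbitrarily small data with no polynomial decay.*

The same question arises for the discrete Schrödinger equation
$$i\dot u_j+u_{j+1}-2u_j+u_{j-1}=\pm|u_j|^pu_j,\qquad j\in\mathbb Z. \tag{1.2}$$
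After work of Stefanov–Kevrekidis [14], Mielke–Patz [11] proved linear decay of small $\ell^1$ data on lattices when the nonlinearity has degree greater than four, that is, $p>3$. That exponent cannot be lowered.

**Theorem 5.** *Let $2\le p<3$. For generic data in $\ell^1(\mathbb Z)$, the solution of (1.2) satisfies $\limsup_{t\to\infty}t^\kappa\|u(t)\|_{\ell^\infty}=\infty$ for every $\kappa>0$.*

Two endpoint cases are not decided here: $N=|u|^3u$, and the cubic equation when $\|xu_0\|_2$ itself is small.

### The mechanism

At distance $\delta$ from the frequency $\sqrt3$ we have $|\omega''|\sim\delta$, and one of the two sides is focusing. An envelope soliton of width $1/\lambda$ at that frequency has amplitude $\alpha\sim(\delta\lambda^2)^{1/p}$. The envelope approximation requires $\mu=\lambda/\delta\ll1$. The $L^1$ norm of the packet is
$$\alpha/\lambda\sim(\lambda^{3-p}/\mu)^{1/p}.$$
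This norm and $\mu$ can both be small exactly when $p<3$. We show that such packets survive far beyond the time scale of the envelope approximation, uniformly as $\delta\to0$.

The strategy of constructing a modulating pulse with small tails and then using finite speed of propagation is due to Groves–Schneider [7], for wave equations with nondegenerate dispersion; see also [5]. Pulses near a zero-dispersion point were studied in optics in [16] and on lattices in [13]. Travelling breathers of the quadratic BBM equation were computed numerically in [2].

Theorem 3 uses the $L^{q'}$–$L^q$ method of Strauss [15] and sharp $L^q$ kernel bounds, as in [11]. The new ingredient is a four-wave estimate, Lemma 5.1, which replaces the resonance analysis.

Throughout, $\chi$ is a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We write $\check g(Y)=\frac1{2\pi}\int e^{iY\eta}g(\eta)\,d\eta$.

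## 2. The profile equation

In Sections 2–4, $N(u)=|u|^pu$ with $2\le p<3$. The integer $m\ge2$ is arbitrary if $p=2$, and $m=2$ if $p>2$. Thus $N\in C^{m+1}$.

Let $\delta,\mu>0$ be independent small parameters and put $\lambda=\delta\mu$. Implicit constants do not depend on them, and $o(1)$ refers to $(\delta,\mu)\to0$. Set
$$k=\sqrt3-\sigma\delta,\qquad c=\omega'(k),\qquad b=-\tfrac12\omega''(k),$$
$$\Omega=\omega(k)+b\lambda^2,\qquad \nu=\Omega-ck,\qquad \alpha=\Big(\frac{\sigma b\lambda^2}{\omega(k)}\Big)^{1/p}.$$
Since $\omega'''(\sqrt3)=3/16$, we have $b=\frac3{32}\sigma\delta+O(\delta^2)$ and $\alpha^p\sim\delta\lambda^2$. Also $c\to-1/8$ and $\nu\to3\sqrt3/8$.

We use the variables
$$Y=\lambda(x-ct),\qquad\theta=kx-\Omega t.$$
On $e^{i(\eta Y+n\theta)}$, the operator $D$ acts as $\xi=nk+\lambda\eta$. The operator $(1-\partial_x^2)\partial_t+\partial_x$ acts as $-iP_n(\xi)$, where
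$$P_n(\xi)=(n\nu+c\xi)(1+\xi^2)-\xi .$$
For odd $n$ define
$$g_n(\eta)=\sigma\alpha^p\frac{\xi}{P_n(\xi)}=\frac{\sigma\alpha^p\,\omega(\xi)}{n\Omega+c\lambda\eta-\omega(\xi)},\qquad \xi=nk+\lambda\eta, \tag{2.1}$$
taking principal values at real poles. These multipliers are real, and $g_{-n}(-\eta)=g_n(\eta)$.

**Lemma 2.1.** *The following hold.*

**(G1)** *For $|\eta|\le1/\mu$,*
$$g_1(\eta)=\frac{a(\mu\eta)}{1+\eta^2w(\mu\eta)} .$$
*Here $a,w$ are real smooth functions on $[-1,1]$, independent of $\mu$, with $a(0)=w(0)=1$ and $w\ge\frac12$. All their derivatives are bounded uniformly in $\delta$.*

**(G2)** $\|\check g_1-\frac12e^{-|Y|}\|_\infty=o(1)$.

**(G3)** *For $|n|\ge3$, $\|\check g_n\|_\infty\lesssim\delta\lambda/|n|$, and $\check g_n$ has a primitive bounded by $C\delta\lambda^2/|n|$. Also $\|g_n\|_{C^2([-1/\mu,1/\mu])}\lesssim\delta\lambda^2$.*

*Proof.* (G1) follows from Taylor's formula, with $a(z)=\omega(k+\delta z)/\omega(k)$ and
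$$w(z)=\frac{\omega(k)+c\delta z-\omega(k+\delta z)}{b\delta^2z^2}=1-\frac{\sigma z}3+O(\delta).$$

For the rest we use partial fractions. The inverse transform of $(\eta-z)^{-1}$ is $\pm i\mathbf 1_{\pm Y>0}e^{izY}$ if $\pm\operatorname{Im}z>0$, and is $\frac i2\operatorname{sgn}(Y)e^{izY}$ if $z$ is real. In each case it is bounded by $1$ and has a primitive bounded by $2/|z|$.

Put $\zeta=\xi-k$. The cubic $P_1-b\lambda^2(1+\xi^2)$ has leading coefficient $c$ and a double zero at $k$, and equals $b(1+k^2)\zeta^2+c\zeta^3$. Hence
$$g_1(\eta)=\frac{1+\lambda\eta/k}{1+e_1\eta+(1+e_2)\eta^2+e_3\eta^3},\qquad e_1,e_2=O(\lambda),\quad e_3=\frac{c\lambda}{b(1+k^2)},\quad |e_3|\sim\mu .$$
There are two poles $\pm i+O(\mu)$, with residues $\pm\frac1{2i}+O(\mu)$. The third pole is real. Its residue is $O(\mu)$, since the residues sum to zero. This proves (G2).

Let $|n|\ge3$. On the circles $|\xi\mp i|=\frac12$ we have $|1+\xi^2|\ge\frac56|\xi|$ and $|n\nu+c\xi|>\frac32$. By Rouché's theorem, $P_n$ has one zero inside each circle. The three zeros sum to $-n\nu/c=(3\sqrt3+o(1))n$. So the third is real, with modulus between $4|n|$ and $6|n|$. Every zero $z$ therefore satisfies $|z/P_n'(z)|\lesssim1/|n|$ and $|z-nk|\ge\frac12$. The kernel bounds in (G3) now follow from
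$$g_n(\eta)=\frac{\sigma\alpha^p}{\lambda}\sum_{P_n(z)=0}\frac{z}{P_n'(z)}\,\frac1{\eta-(z-nk)/\lambda}.$$
For $|\eta|\le1/\mu$, the last denominator in (2.1) has modulus at least $\frac{3\sqrt3}4-\frac12-o(1)>\frac12$. This gives the $C^2$ bound. ∎

Regard the expression in (G1) as a function of $(\mu,\eta)$. Differentiating it gives
$$|\partial_\mu^j\partial_\eta^i g_1|\lesssim_{i,j}\langle\eta\rangle^{j-2}\quad(\mu|\eta|\le1),\qquad g_1|_{\mu=0}=(1+\eta^2)^{-1}. \tag{2.2}$$

Call a real function $U(Y,\theta)=\sum U_n(Y)e^{in\theta}$ *symmetric* if
$$U(Y,\theta+\pi)=-U(Y,\theta),\qquad U(-Y,-\theta)=U(Y,\theta).$$
Put
$$|U|_m(Y)=\max_{i+j\le m}\sup_\theta|\partial_Y^i\partial_\theta^jU|,\qquad \|U\|=\sup_Y|U|_m,\qquad [U]=\int|U|_m\,dY .$$
Let $\mathcal B$ be the Banach space of symmetric $C^m$ functions with $\|U\|<\infty$. Define
$$\mathcal GF=\sum_{n\text{ odd}}(\check g_n*F_n)e^{in\theta}.$$
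Define $\mathcal G_0$ in the same way, with multiplier $(1+\eta^2)^{-1}$ for $n=\pm1$ and $0$ otherwise. Both operators preserve symmetry. By Cauchy–Schwarz and Parseval in $\theta$, $\|\mathcal GF\|\le(\sum_n\|\check g_n\|_\infty^2)^{1/2}[F]$. Thus (G2) and (G3) give
$$\|\mathcal GF\|+\|\mathcal G_0F\|\lesssim[F],\qquad\|(\mathcal G-\mathcal G_0)F\|\le o(1)[F]. \tag{2.3}$$

Suppose $U=\mathcal GF$ with $F\in\mathcal B$ and $[F]<\infty$, and let $v(t,x)=\alpha U(Y,\theta)$. Since $P_ng_n=\sigma\alpha^p\xi$ as distributions, we have $(1-\partial_x^2)v_t+\partial_x(v+\sigma\alpha^{p+1}F)=0$. That is,
$$v_t+i\omega(D)\big(v+\sigma\alpha^{p+1}F(Y,\theta)\big)=0. \tag{2.4}$$
We want $F=N(U)$ on a very long interval of $Y$.

## 3. Construction of the profile

This section uses only (G1)–(G3) and the symmetry of the multipliers.

### The limit problem

For $A\in\mathbb C$, the harmonics $\pm1$ of $N(\operatorname{Re}(Ae^{i\theta}))$ sum to $\operatorname{Re}(\gamma|A|^pAe^{i\theta})$, where $\gamma=\frac1\pi\int_0^{2\pi}|\cos\theta|^{p+2}d\theta$. Let
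$$A_0(Y)=\Big(\frac{p+2}{2\gamma}\Big)^{1/p}\operatorname{sech}^{2/p}\frac{pY}2,\qquad Q_0=A_0\cos\theta .$$
Then $A_0-A_0''=\gamma A_0^{p+1}$, so $Q_0=\mathcal G_0N(Q_0)$. Put $\mathcal LW=W-\mathcal G_0(N'(Q_0)W)$.

**Lemma 3.1.** *$\mathcal L$ is invertible on $\mathcal B$.*

*Proof.* We have $|N'(Q_0)|_m\lesssim e^{-p|Y|}$. So $\mathcal G_0(N'(Q_0)W)$ has only the harmonics $\pm1$, and its derivatives up to order $m+1$ are $O(e^{-|Y|}\|W\|)$. By Arzelà–Ascoli, $I-\mathcal L$ is compact. It remains to prove injectivity.

If $\mathcal LW=0$, then $W=\operatorname{Re}((B_1+iB_2)e^{i\theta})$ with $B_1$ even and $B_2$ odd, and
$$B_1-B_1''=(p+1)\gamma A_0^pB_1,\qquad B_2-B_2''=\gamma A_0^pB_2 .$$
These equations have the decaying solutions $A_0'$ and $A_0$ respectively. The Wronskians with $B_1$ and $B_2$ vanish at infinity. Hence $B_1$ is a multiple of $A_0'$ and $B_2$ is a multiple of $A_0$. By parity both are zero. ∎

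### An approximate profile

If $p>2$, fix an integer $K\ge1$, on which constants may depend. Define
$$\tau=e^{-1/(4\mu)}\quad\text{if }p=2,\qquad\qquad\tau=\mu^K+\delta\lambda^2\quad\text{if }p>2. \tag{3.1}$$
If $g_n=0$ for all $|n|\ge3$, as will be the case for the lattice, omit the term $\delta\lambda^2$.

**Lemma 3.2.** *There is $Q\in\mathcal B$ with $|Q-Q_0|_m\lesssim\mu\langle Y\rangle^{-2}$ and $\|Q-\mathcal GN(Q)\|\lesssim\tau$.*

*Proof for $p=2$.* Consider the norm
$$\|U\|_{\mathcal A}=\sum_{n\in\mathbb Z} e^{|n|}\sum_{j=0}^2\big\|e^{|\eta|}\partial_\eta^j\widehat{U_n}\big\|_{L^1}.$$
Young's inequality gives $\|UV\|_{\mathcal A}\lesssim\|U\|_{\mathcal A}\|V\|_{\mathcal A}$. Fourier inversion gives
$$|U|_m\lesssim\langle Y\rangle^{-2}\|U\|_{\mathcal A},\qquad|(1-\chi(2\mu D_Y))U|_m\lesssim e^{-1/(4\mu)}\langle Y\rangle^{-2}\|U\|_{\mathcal A}. \tag{3.2}$$
Let $\mathcal A$ be the space of symmetric functions with finite norm. It contains $Q_0$, because $\widehat{\operatorname{sech}}(\eta)=\pi\operatorname{sech}(\pi\eta/2)$.

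The operator $W\mapsto\mathcal G_0(Q_0^2W)$ is compact on $\mathcal A$. Indeed, its output has only two harmonics, and their transforms $f$ satisfy
$$\sum_{j\le3}\|\langle\eta\rangle^2e^{|\eta|}\partial_\eta^jf\|_{L^1}\lesssim\|W\|_{\mathcal A},$$
as one sees by putting the derivatives on $\widehat{A_0^2}$. Since $\mathcal A\subset\mathcal B$, the operator $\mathcal L$ is injective, and hence invertible, on $\mathcal A$.

Let $\mathcal G^\flat=\mathcal G\chi(2\mu D_Y)$. By (2.2) and (G3), its multipliers differ from those of $\mathcal G_0$ by $O(\mu)$ in $C^2(\mathbb R)$, uniformly in $n$. Hence $\|\mathcal G^\flat-\mathcal G_0\|_{\mathcal A\to\mathcal A}\lesssim\mu$. For $Q=Q_0+V$, the equation $Q=\mathcal G^\flat Q^3$ is
$$V=\mathcal L^{-1}\big((\mathcal G^\flat-\mathcal G_0)(Q_0+V)^3+\mathcal G_0(3Q_0V^2+V^3)\big).$$
The right side is a contraction on a ball of radius $C\mu$ in $\mathcal A$. Its fixed point satisfies
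$$Q-\mathcal GQ^3=-\mathcal G(1-\chi(2\mu D_Y))Q^3 .$$
Now apply (3.2) and (2.3).

*Proof for $2<p<3$.* Let $\mathcal E$ be the class of smooth functions $\phi:\mathbb R\to\mathbb C$ such that $\phi(-Y)=\overline{\phi(Y)}$, and such that $\phi$ and each of its derivatives is bounded by a polynomial times $e^{-|Y|}$. All such bounds below are uniform in $\delta$.

By (2.2),
$$g_1=\sum_{j<K}\mu^jr_j+O(\mu^K\langle\eta\rangle^K)\qquad(|\eta|\le1/\mu).$$
Here $r_0=(1+\eta^2)^{-1}$, and $r_j$ is a real polynomial with bounded coefficients divided by $(1+\eta^2)^{j+1}$. Each $r_j(D_Y)$ preserves $\mathcal E$. For $\phi\in\mathcal E$, the function $(1-\chi(2\mu D_Y))\phi$ is $O(\mu^K)$ in every Schwartz seminorm. Since $\check g_1$ is bounded, it follows that
$$\check g_1*\phi=\sum_{j<K}\mu^jr_j(D_Y)\phi+O(\mu^K)\quad\text{in }C_b^2(\mathbb R). \tag{3.3}$$

We seek $A=\sum_{j<K}\mu^jA_j$ with $A_j\in\mathcal E$. Let $E_j$ be the $j$-th Taylor coefficient in $\mu$ of $\gamma|A|^pA$. It is $A_0^{p+1}$ times a real polynomial in the $A_i/A_0$ and their conjugates, so $E_j\in\mathcal E$. For $j\ge1$, the difference $E_j-\Lambda A_j$ depends only on $A_0,\dots,A_{j-1}$, where
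$$\Lambda B=\gamma A_0^p\big((p+1)\operatorname{Re}B+i\operatorname{Im}B\big).$$

We impose $A_j=\sum_{i\le j}r_i(D_Y)E_{j-i}$. This holds for $j=0$. For $j\ge1$ it has the form
$$A_j-r_0(D_Y)\Lambda A_j=\phi_j,$$
with $\phi_j\in\mathcal E$ already known. Lemma 3.1, applied to $\operatorname{Re}(\phi_je^{i\theta})$, gives a solution $A_j\in C_b^2$. Then $\Lambda A_j=O(e^{-p|Y|})$. The identity $A_j=\phi_j+\frac12e^{-|\cdot|}*\Lambda A_j$, differentiated repeatedly, shows that $A_j\in\mathcal E$.

Next,
$$\gamma|A|^pA=\sum_{j<K}\mu^jE_j+O(\mu^K)\quad\text{in }W^{2,1}(\mathbb R). \tag{3.4}$$
To see this, choose $\kappa_0>0$ so small that $\sum_{j\ge1}\mu^j|A_j|\le A_0/2$ for $|Y|\le\mu^{-\kappa_0}$. On that interval, Taylor's formula bounds the remainder and its derivatives by $C\mu^K\langle Y\rangle^Ce^{-|Y|}$. Outside it, every term and its first two derivatives are $O(e^{-|Y|/2})$.

By (3.3) and (3.4), $A-\check g_1*(\gamma|A|^pA)=O(\mu^K)$ in $C_b^2$. Put $Q=\operatorname{Re}(Ae^{i\theta})$. We have just estimated the harmonics $\pm1$ of $Q-\mathcal GN(Q)$. For the others, integrate by parts once in the convolution and use the primitives in (G3). Their total norm is
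$$\lesssim\delta\lambda^2[\partial_YN(Q)]\lesssim\delta\lambda^2,$$
since $N\in C^3$. ∎

### Removing the error on a long interval

**Proposition 3.3.** *Let $\tau^{-1/2}\le L\le\tau^{-1}$. There are $U,F\in\mathcal B$ with $\|F\|+[F]\lesssim1$ and*
$$U=\mathcal GF,\qquad F=N(U)\ \text{ for }|Y|\le L,\qquad|U-Q_0|_m\lesssim\mu\langle Y\rangle^{-2}+\tau .$$

*Proof.* For $W\in\mathcal B$ put
$$F(W)=N(Q)+\chi(Y/L)\big(N(Q+W)-N(Q)\big),\qquad\Phi(W)=Q+W-\mathcal GF(W).$$
By Lemma 3.2, $\|\mathcal L^{-1}\Phi(0)\|\le C_1\tau$ for some constant $C_1$.

Let $\|W\|,\|W'\|\le2C_1\tau$. Then $F(W)-F(W')=V\cdot(W-W')$, where
$$V=\chi(Y/L)\int_0^1N'\big(Q+W'+s(W-W')\big)\,ds .$$
Put $\vartheta=1$ if $p=2$, and $\vartheta=p-2$ otherwise. The chain rule gives
$$|N'(Q_0+Z)-N'(Q_0)|_m\lesssim(|Q_0|_m+|Z|_m)^{p-\vartheta}|Z|_m^\vartheta .$$
We apply this with $|Z|_m\lesssim\mu\langle Y\rangle^{-2}+\tau$ and obtain
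$$[V-N'(Q_0)]\lesssim(\mu+\tau)^\vartheta+L\tau^p+e^{-L}=o(1).$$
By (2.3),
$$\|\Phi(W)-\Phi(W')-\mathcal L(W-W')\|\le o(1)\|W-W'\| .$$
So $W\mapsto W-\mathcal L^{-1}\Phi(W)$ is a contraction of the ball of radius $2C_1\tau$. At its fixed point take $U=Q+W$ and $F=F(W)$. ∎

## 4. Proofs of Theorems 1, 2 and 5

**Lemma 4.1 (locality).** *Let $u,v,e$ be continuous and bounded by $B$ on $[0,T]\times\mathbb R$. Suppose that $u$ solves (1.1) and that*
$$v_t+i\omega(D)(v+\sigma N(v)+e)=0 .$$
*If $e=0$ and $u(0)=v(0)$ for $|x|\le\ell$, then*
$$|u-v|(t,x)\le C\exp\big(Ct+(|x|-\ell)/2\big),\qquad C=C(B).$$

*Proof.* The operator $i\omega(D)$ is bounded for the norm $\sup_x e^{-|x|/2}|f(x)|$. In this norm, the forcing and the initial difference are at most $2Be^{-\ell/2}$. Apply Gronwall's inequality. ∎

**Proposition 4.2.** *There is $c_1>0$ with the following property. For small $\delta,\mu$ and $\tau^{-1/2}\le L\le\tau^{-1}$, there is $u_0\in C_c^\infty$ with*
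$$\|u_0\|_{W^{m,1}}\lesssim\alpha\lambda^{-1},\qquad\|u_0\|_{H^m}\lesssim\alpha\lambda^{-1/2},\qquad\|xu_0\|_2\lesssim\alpha\lambda^{-3/2}(1+\tau L^{3/2}),$$
*whose solution satisfies $\|u(t)\|_\infty\gtrsim\alpha$ for $0\le t\le c_1L/\lambda$.*

*Proof.* Let $v=\alpha U(Y,\theta)$ with $U$ from Proposition 3.3, and let $u_0=\chi(\lambda x/L)v(0,x)$. For $j\le m$,
$$|\partial_x^ju_0|\lesssim\alpha\big(\langle\lambda x\rangle^{-2}+\tau\big)\mathbf 1_{|\lambda x|\le2L}.$$
This gives the three norm bounds. Note that $\lambda^{3/2}\lesssim\alpha\lesssim\lambda^{2/3}$. In particular, $u$ is uniformly bounded by conservation of the $H^1$ norm.

Let $\ell=L/(2\lambda)$ and $t\le c_1L/\lambda$. If $c_1$ is small, then $|x|\le\ell$ implies $|Y|\le L$. So Lemma 4.1 applies, by (2.4).

Choose $x$ with $|x-ct|\le\pi/k$ and $\theta\in2\pi\mathbb Z$. Then $v(t,x)\ge\frac12\alpha A_0(0)$. For $c_1$ small enough, Lemma 4.1 gives
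$$|u-v|(t,x)\lesssim e^{-\ell/4}\le e^{-1/(8\lambda)}=o(\alpha).$$
Finally, mollify $u_0$ and use the continuity of the flow in $H^1$. ∎

**Lemma 4.3.** *Let $X=W^{m,1}$ or $X=L^1\cap H^m$, and let $\Psi(t)>0$ for large $t$. Suppose there are solutions $v_j$ and times $t_j\to\infty$ with*
$$v_j(0)\in C_c^\infty,\qquad\|v_j(0)\|_X\to0,\qquad\Psi(t_j)\|v_j(t_j)\|_\infty\to\infty .$$
*Then $\limsup_{t\to\infty}\Psi(t)\|u(t)\|_\infty=\infty$ for generic $u_0\in X$.*

*Proof.* Let $O_n$ be the set of $u_0\in X$ such that $\Psi(t)\|u(t)\|_\infty>n$ for some $t>n$. It is open, because $X$ embeds continuously in $H^1$.

Given $\phi\in C_c^\infty$, take $j$ large and consider the data $\phi+v_j(0,\cdot-y)$. The corresponding solutions $u^y$ are bounded uniformly in $y$. By Lemma 4.1, $u^y(t_j,x+y)\to v_j(t_j,x)$ for each $x$ as $y\to\infty$. Thus these data lie in $O_n$ for large $y$. Their distance from $\phi$ is $\|v_j(0)\|_X$, so $O_n$ is dense. Apply Baire's theorem. ∎

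**Proof of Theorem 1.** Take $p=2$, $\delta=\varepsilon^2$, $\mu=1/(8\log T)$ and $L=\tau^{-1/2}=T$. Then
$$\alpha\sim\varepsilon^3\mu,\qquad\alpha\lambda^{-1}\sim\varepsilon,\qquad\alpha\lambda^{-1/2}\sim\varepsilon^2\mu^{1/2},\qquad\alpha\lambda^{-3/2}\sim\mu^{-1/2},$$
and $c_1L/\lambda\ge T$. Proposition 4.2 gives the main assertion.

For (a), take $\varepsilon=T^{-\kappa/6}$. Splitting at $|x|=1/\varepsilon$ shows that the norm in (a) is $O(\varepsilon+(\log T)^{1/2-\beta})$, which tends to $0$ as $T\to\infty$. Meanwhile $T^\kappa\|u(T)\|_\infty\gtrsim T^{\kappa/2}/\log T$.

For (b), fix $\kappa>1$, take $\varepsilon=(\log T)^{-(\kappa-1)/6}$, and apply Lemma 4.3. Then intersect over rational $\kappa>1$. ∎

**Proof of Theorem 2.** Fix $K>p/(3-p)$ and $\varepsilon\in(0,\frac12)$. For small $\lambda$ set
$$\delta=\varepsilon^p\lambda^{p-2},\qquad\mu=\varepsilon^{-p}\lambda^{3-p}. \tag{4.1}$$
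Both tend to $0$ with $\lambda$. We have $\alpha\sim\varepsilon\lambda$, and $\tau\le\lambda^p$ for small $\lambda$.

Take $L=1/\tau$. Proposition 4.2 gives $\|u_0\|_{W^{2,1}}\lesssim\varepsilon$. At $t=c_1\lambda^{-p-1}$ it gives
$$t^\kappa\|u(t)\|_\infty\gtrsim\varepsilon\lambda^{1-\kappa(p+1)}.$$
For $\kappa>1/(p+1)$ this tends to infinity as $\lambda\to0$. Since $\varepsilon$ is arbitrary, Lemma 4.3 applies. Intersect over rational $\kappa$. ∎

**Proof of Theorem 5.** We multiply $u$ by $e^{2it}$ and by a constant, and replace $u_j$ by $(-1)^j\bar u_j$ if necessary. This reduces (1.2) to
$$i\dot u_j=-u_{j+1}-u_{j-1}+\gamma|u_j|^pu_j .$$
Put $k=\frac\pi2+\delta$, $c=2\cos\delta$, $b=\sin\delta$, $\Omega=2\sin\delta+b\lambda^2$ and $\alpha^p=b\lambda^2$. The ansatz $v_j=\alpha A(\lambda(j-ct))e^{i(kj-\Omega t)}$ leads to $\Delta(\lambda D_Y)A=b\lambda^2\gamma|A|^pA$, where
$$\Delta(\zeta)=b\lambda^2+2\sin\delta\,(1-\cos\zeta)+2\cos\delta\,(\zeta-\sin\zeta).$$
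Accordingly, let $g_{\pm1}(\eta)=\text{p.v. }b\lambda^2/\Delta(\pm\lambda\eta)$, and let $g_n=0$ for $|n|\ge3$. Then (G3) is trivial, and (G1) holds with $a=1$ and $w(z)=1+z/3+O(\delta)$.

We check (G2). By (2.2), $\|\chi(2\mu\eta)g_1-(1+\eta^2)^{-1}\|_{L^1}\lesssim\mu\log(1/\mu)$. The remaining part of $\check g_1$ is
$$\frac{b\lambda}{2\pi}\,\text{p.v.}\!\int e^{iY\zeta/\lambda}\,\frac{1-\chi(2\zeta/\delta)}{\Delta(\zeta)}\,d\zeta .$$
Fix a large constant $Z$, so that $|\Delta(\zeta)|\gtrsim\min(|\zeta|^3,|\zeta|)$ for $|\zeta|\ge Z\delta$. We bound the integral on three regions, uniformly in $Y$.

- On $\delta/2\le|\zeta|\le Z\delta$, we use that $\delta^{-3}\Delta(\delta z)\to z^2+z^3/3$ in $C^\infty_{\rm loc}$. There is exactly one zero, which is simple and close to $z=-3$. The principal value is $O(\delta^{-2})$.
- On $Z\delta\le|\zeta|\le1$, the integral of the absolute value is $O(\delta^{-2})$.
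- On $|\zeta|\ge1$, we have $1/\Delta=1/(c\zeta)+O(\zeta^{-2})$. The contribution is $O(1)$.

The total is $O(b\lambda\delta^{-2})=O(\mu)$, which proves (G2).

Proposition 3.3 now gives $U=\operatorname{Re}(Ae^{i\theta})$ such that $v_j$ solves the lattice equation wherever $|\lambda(j-ct)|\le L$, with a bounded error elsewhere. The shifts are bounded for the norm $\sup_je^{-|j|/2}|u_j|$, and the $\ell^2$ norm is conserved. So the proofs of Lemma 4.1, Proposition 4.2 and Lemma 4.3 apply in $\ell^1$.

With $L=1/\tau$ we obtain data of $\ell^1$ norm $O(\alpha/\lambda)$ such that $\|u(t)\|_{\ell^\infty}\gtrsim\alpha$ for $t\le1/\tau$. If $p=2$, take $\delta=\varepsilon^2$ and let $\mu\to0$. If $p>2$, use (4.1), where now $\tau=\mu^K$ with $K$ arbitrary. For any $\kappa>0$, and $K$ large enough, $\tau^{-\kappa}\alpha\to\infty$ while $\alpha/\lambda\sim\varepsilon$. Lemma 4.3 and a countable intersection finish the proof. ∎

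## 5. Proof of Theorem 3

This section is independent of Sections 2–4 and has its own notation. Put
$$\alpha_q=\tfrac13\big(1-\tfrac1q\big),\qquad\beta_q=\tfrac12-\tfrac1q ,$$
so that $\beta_q>\alpha_q$ exactly when $q>4$. For $R\ge4$ and $0<h\le\frac1{10}$, let
$$P_{\le R}=\chi(D/R),\qquad P_{>R}=1-P_{\le R},\qquad\Pi_h=\sum_\pm\chi\big((D\pm\sqrt3)/h\big).$$
Let $K_R(t,\cdot)$ be the kernel of $S(t)P_{\le R}$.

### Linear estimates

Suppose $\varphi$ has total variation $O(1)$ and is supported in $O(1)$ intervals of length $\ell$, on which $|\omega''|\ge a$. Van der Corput's lemma, Plancherel's theorem and interpolation give, for $2\le q\le\infty$,
$$\|S(t)\varphi(D)\|_{q'\to q}\lesssim(at)^{-\beta_q},\qquad\|S(t)\varphi(D)\|_{1\to q}\lesssim\min\big(\ell^{1/q}(at)^{-\beta_q},\ \ell^{1-1/q}\big).$$
For dyadic pieces at distance $\rho\lesssim1$ from $\{0,\pm\sqrt3\}$ we have $\ell\sim a\sim\rho$. For pieces with $|\xi|\sim\Lambda\ge4$ we have $\ell\sim\Lambda$ and $a\sim\Lambda^{-3}$.

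Sum these bounds, using the trivial one for $\rho\lesssim t^{-1/3}$. For $t\ge1$ this gives
$$\|K_R(t)\|_q\lesssim\begin{cases}R^{3/2}t^{-\beta_q},&2\le q<4,\\ R^{3/2}t^{-1/4}\log(2t),&q=4,\\ t^{-\alpha_q}+R^{3/2}t^{-\beta_q},&4<q\le\infty.\end{cases} \tag{5.1}$$
In particular, $\|K_4(t)\|_q\lesssim\langle t\rangle^{-\alpha_q}$ for $q>4$ and $t\ge0$.

The factor $\omega(\xi)$ gains $\rho$ near $0$ and $\Lambda^{-1}$ at high frequency. So for $t>0$ and $4\le q\le5$ the same summation gives
$$\|S(t)\omega(D)(1-\Pi_h)\|_{q'\to q}\lesssim(ht)^{-\beta_q}, \tag{5.2}$$
$$\|S(t)\omega(D)P_{>R}\|_{4/3\to4}\lesssim(Rt)^{-1/4}, \tag{5.3}$$
$$\|S(t)\omega(D)(1-\Pi_h)P_{\le R}\|_{1\to\infty}\lesssim(h^{-1/2}+R^{1/2})\,t^{-1/2}. \tag{5.4}$$
Also $\|S(t)\Pi_h\|_{q'\to q}\lesssim h^{2\beta_q}$. Taking $h=t^{-1/3}/10$ in (5.2) gives
$$\|S(t)\omega(D)\|_{q'\to q}\lesssim t^{-2\beta_q/3} \tag{5.5}$$
for $t\ge1$. It also holds for $t\le1$, since the kernel of $\omega(D)$ lies in $L^1\cap L^\infty$.

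Let $4\le q\le5$. For either choice of $X$, the piece of $u_0$ at frequency $\Lambda$ is $O(\varepsilon\Lambda^{-3/2})$ in $L^{q'}$. This follows from Bernstein's inequality for $W^{2,1}$, and from interpolation for $L^1\cap H^4$. Hence
$$\|S(t)P_{>R}u_0\|_q\lesssim\varepsilon R^{-1/2}t^{-\beta_q}. \tag{5.6}$$
Consequently
$$\|S(t)u_0\|_q\lesssim\varepsilon\langle t\rangle^{-\alpha_q}\qquad\text{for }4<q\le5\text{ and for }q=\infty. \tag{5.7}$$
For $q=\infty$ and $X=W^{2,1}$, sum the high-frequency bounds $\varepsilon\Lambda^{-1/2}t^{-1/2}$. For $q=\infty$ and $X=L^1\cap H^4$, use (5.1) with $R=4t^{1/9}$ and the bound $\|S(t)P_{>R}u_0\|_\infty\lesssim\varepsilon R^{-7/2}$.

### The four-wave estimate

A product of four linear waves has $L^1$ norm of order $t^{-1}$, up to a logarithm. This just fails to be integrable in time. The next lemma gains a power of $t$ for the part of the product near the frequencies $\pm\sqrt3$, uniformly in where and when the waves were emitted.

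**Lemma 5.1.** *There are $c_0,C_0>0$ with the following property. Let $T$ be large, $4\le R\le T^{1/100}$ and $h=T^{-1/10}/10$. Let $s_j\ge0$ and $y_j\in\mathbb R$ for $1\le j\le4$, and put*
$$I=\{s\in[T,2T]:\ s-s_j\ge T/R\text{ for all }j\}.$$
*Then*
$$\int_I\Big\|\Pi_h\prod_{j=1}^4K_R(s-s_j,\cdot-y_j)\Big\|_1\,ds\lesssim R^{C_0}T^{-c_0}.$$

*Proof.* Fix $s\in I$ and write $\tau_j=s-s_j\in[T/R,2T]$. Let $C_1$ be a large constant. Let $E$ be the set of $x$ for which there are real $\xi_1,\dots,\xi_4$ with
$$\Big|\,\Big|\sum_j\xi_j\Big|-\sqrt3\,\Big|\le C_1h,\qquad|x-y_j-\tau_j\omega'(\xi_j)|\le C_1hT\quad(1\le j\le4).$$

**Step 1: $|E|\lesssim T(hR)^{1/d}$ for an absolute integer $d$.** Let $Z(w)$ be the four roots, with multiplicity, of $(1+z^2)^2=w(1-z^2)$. By the theorem on symmetric functions,
$$A(w_1,\dots,w_4)=\prod_{z_1\in Z(w_1)}\cdots\prod_{z_4\in Z(w_4)}\big(z_1+z_2+z_3+z_4-\sqrt3\big)$$
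is a polynomial. The elements of $Z(0)$ are $\pm i$, so $A(0)\ne0$. Fix $n>\deg A$ and put
$$B(v)=(v_1v_2v_3v_4)^nA(1/v_1,\dots,1/v_4).$$
This polynomial has degree $d=4n$, and its only monomial of that degree is $A(0)(v_1v_2v_3v_4)^n$.

If $\sum\xi_j=\pm\sqrt3$, then $B(\omega'(\xi_1),\dots,\omega'(\xi_4))=0$. Indeed, $B$ is divisible by each $v_j$, and $\pm\xi_j\in Z(1/\omega'(\xi_j))$ whenever $\omega'(\xi_j)\ne0$.

For $x\in E$, change $\xi_4$ by $O(h)$ to make the sum exactly $\pm\sqrt3$. Since $\omega'$ is bounded and Lipschitz,
$$\Big|B\Big(\frac{x-y_1}{\tau_1},\dots,\frac{x-y_4}{\tau_4}\Big)\Big|\lesssim hR .$$
This polynomial in $x$ has degree $d$, and its leading coefficient has modulus $\gtrsim T^{-d}$. So $x$ lies within $CT(hR)^{1/d}$ of one of its $d$ roots. This proves the claim.

**Step 2: localization to $E$.** Let $\rho=h^{1/(5d)}$ and write $K_R=K^0+K^*+K^\sharp$. Here $K^0$ is the kernel of $S(t)\chi(D/\rho)$, and $K^*$ is the kernel of $S(t)\Pi_\rho$. All three kernels satisfy (5.1), by the same proof. In addition,
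$$\|K^\sharp(t)\|_\infty\lesssim(\rho^{-1/2}+R^{3/2})t^{-1/2}.$$
Let $G$ be any of the $81$ resulting products. We claim that $\|\Pi_hG\|_{L^1(\mathbb R\setminus E)}\lesssim T^{-2}$.

Use a smooth partition of unity to split the $j$-th factor into $O(R/h)$ pieces. Each piece has frequencies within $h$ of some $\xi_j\in h\mathbb Z$, and is $O(h)$ everywhere. Put $d_j=|x-y_j-\tau_j\omega'(\xi_j)|$. Where $d_j\ge ChT$, integration by parts bounds the piece by $C_lh(hd_j)^{-l}$ for every $l$.

Since $h^2T\sim T^{4/5}$, a product of four pieces has $L^1$ norm $O(T^{-10})$ outside the set where all $d_j\le ChT$. Its total $L^1$ norm is $O(T)$. It is annihilated by $\Pi_h$ unless $\big||\sum\xi_j|-\sqrt3\big|\le6h$. The kernel of $\Pi_h$ has $L^1$ norm $O(T^{-10})$ on $|x|\ge hT$. There are $O((R/h)^4)=O(T)$ products, so the claim follows if $C_1$ is large enough.

**Step 3: the three types of product.**

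(i) Suppose some factor of $G$ is $K^\sharp$. Put that factor in $L^\infty$ and the other three in $L^{15/4}$. Since $3\beta_{15/4}=7/10$,
$$\|\Pi_hG\|_{L^1(E)}\lesssim|E|^{1/5}\|G\|_{5/4}\lesssim R^C\,T^{1/5}\rho\cdot\rho^{-1/2}T^{-1/2}\cdot T^{-7/10}=R^C\rho^{1/2}T^{-1}.$$

(ii) Suppose all four factors are $K^0$, or all four are $K^*$. The spectrum of $G$ lies within $8\rho$ of $2\sqrt3\,\mathbb Z$, so $\Pi_hG=0$.

(iii) Otherwise $G$ contains a factor $K^0$ and a factor $K^*$. Their group velocities differ by at least $1/2$. So on each product of their frequency intervals, the map $(\xi,\zeta)\mapsto(\xi+\zeta,\omega(\xi)+\omega(\zeta))$ is injective, with Jacobian of modulus at least $1/2$. By Plancherel's theorem in $(s,x)$, the product of these two factors is $O(\rho)$ in $L^2(\mathbb R^2)$. By (5.1) with $q=4$, the product of the other two is $O(R^C\log^2T)$ in $L^2(I\times\mathbb R)$. Hence $\int_I\|G\|_1\,ds\lesssim R^C\rho\log^2T$.

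Together these bounds prove the lemma, with $c_0=1/(100d)$. ∎

### The bootstrap

Put $\theta=\min(1/100,\ c_0/(2C_0))$. Fix $r\in(4,5]$ so close to $4$ that
$$\eta:=\frac{r-4}{3(r-2)}<\min\Big(\frac\theta8,\frac{c_0}{16}\Big).$$
If $p>3$, require also $r\le p+1$. For $T_*>0$ let
$$M=\varepsilon+\sup_{0\le t\le T_*}\Big(\langle t\rangle^{\alpha_r}\|u(t)\|_r+\langle t\rangle^{1/3}\|u(t)\|_\infty\Big).$$
We show that $M\le1$ implies $M\lesssim\varepsilon+M^4$, uniformly in $T_*$. By continuity in $T_*$, this gives $M\lesssim\varepsilon$ for all $T_*$ when $\varepsilon$ is small.

Let $F=N(u)$. Then $|F|\le|u|^4$ and $|F_x|\lesssim|u|^3|u_x|$. By interpolation, $\|u(s)\|_q\le M\langle s\rangle^{-\alpha_q}$ for all $q\ge r$. Also $\|u(s)\|_{H^1}\lesssim\varepsilon$. Hence, for $s\le T_*$,
$$\begin{gathered}\|F(s)\|_{q'}\lesssim M^4\langle s\rangle^{-1-1/(3q)}\quad(2\le q\le5),\\ \|F(s)\|_1\le\|u(s)\|_4^4\lesssim M^4\langle s\rangle^{-1+\eta},\qquad\|F(s)\|_{H^1}\lesssim M^4\langle s\rangle^{-1}.\end{gathered} \tag{5.8}$$

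Define $h(s)=T^{-1/10}/10$ for $s\in[T,2T)$, where $T=1,2,4,\dots$, and $h(s)=1/10$ for $s<1$. The key estimate is
$$\int_0^{T_*}\|\Pi_{h(s)}F(s)\|_1\,ds\lesssim M^4. \tag{5.9}$$

*Proof of (5.9).* If $p>3$, then $\|F(s)\|_1\lesssim M^4\langle s\rangle^{-p/3}$, which is integrable.

Now let $F=u^4$. Bounded times are covered by (5.8). For large dyadic $T\le T_*$, put $J=[T,\min(2T,T_*))$, $h=h(T)$ and $R=T^\theta$. For $s\in J$ define
$$v(s)=P_{\le R}\Big(S(s)u_0-i\sigma\int_0^{s-T/R}S(s-s')\omega(D)F(s')\,ds'\Big).$$
Duhamel's formula, together with (5.6), (5.3), (5.5) and (5.8), gives
$$\|u(s)-v(s)\|_4\lesssim\varepsilon R^{-1/2}T^{-1/4}+M^4(RT)^{-1/4}+M^4(T/R)^{5/6}T^{-13/12}\lesssim M(RT)^{-1/4}.$$
Therefore
$$\int_J\|u^4-v^4\|_1\,ds\lesssim M^4T^{\eta-\theta/4}\le M^4T^{-\theta/8}.$$

We can also write
$$v(s,x)=\int\mathbf 1_{s-s'\ge T/R}\,K_R(s-s',x-y)\,d\nu(s',y).$$
The measure $\nu$ consists of $u_0(y)\,dy$ on $s'=0$ and of $-i\sigma\omega(D)F\,dy\,ds'$ on $0<s'<\min(2T,T_*)$. By (5.8), its total variation is $O(MT^\eta)$. Expanding $v^4$ and applying Minkowski's inequality and Lemma 5.1, we get
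$$\int_J\|\Pi_hv^4\|_1\,ds\lesssim M^4T^{4\eta+C_0\theta-c_0}\le M^4T^{-c_0/4}.$$
Summing over dyadic $T$ proves (5.9). ∎

By (5.7), it remains to bound
$$\mathcal D(t)=\int_0^tS(t-s)\omega(D)F(s)\,ds$$
for $1\le t\le T_*$. Times $t\le1$ are covered by conservation of the $H^1$ norm.

**The $L^r$ bound.** On $[t/2,t]$, (5.5) and (5.8) give the bound $CM^4t^{-2\beta_r/3-1/(3r)}=CM^4t^{-\alpha_r}$.

On $[0,t/2]$, split $F=\Pi_{h(s)}F+(1-\Pi_{h(s)})F$. The first part contributes $O(M^4t^{-\alpha_r})$, by the bound on $K_4$ and (5.9). By (5.2), the second part contributes at most
$$CM^4t^{-\beta_r}\int_0^\infty\langle s\rangle^{\beta_r/10-1-1/(3r)}\,ds\lesssim M^4t^{-\alpha_r},$$
because $\beta_r/10\le3/100<1/(3r)$.

**The $L^\infty$ bound.** Take $R=4t^{1/4}$. By (5.8), $\|\mathcal D(t)\|_{H^2}\lesssim M^4\log(2t)$. Hence
$$\|P_{>R}\mathcal D(t)\|_\infty\lesssim M^4t^{-3/8}\log(2t)\lesssim M^4t^{-1/3}.$$
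By (5.4), the term $P_{\le R}(1-\Pi_{h(s)})F$ contributes at most
$$CM^4t^{1/8}\int_0^t(t-s)^{-1/2}\langle s\rangle^{-1+\eta}\,ds\lesssim M^4t^{-3/8+\eta}\lesssim M^4t^{-1/3}.$$
The term $\Pi_{h(s)}F$ contributes $O(M^4t^{-1/3})$ on $[0,t/2]$, by (5.9). On $[t/2,t]$ it contributes at most
$$C\int_{t/2}^t\|K_4(t-s)\|_5\|F(s)\|_{5/4}\,ds\lesssim M^4t^{11/15}\,t^{-16/15}=M^4t^{-1/3}.$$

This closes the bootstrap and proves the decay estimate. Finally,
$$\|\partial_t(S(-t)u)\|_{H^1}\lesssim\|F(t)\|_2\lesssim\varepsilon^4\langle t\rangle^{-7/6},$$
which gives the scattering statement. Theorem 3 is proved. ∎
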